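# One entangled state and one binary choice determine the quantum probability assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derivations of the Born rule from relativistic causality let the shared state or the sender's measurement range over an infinite family, or adapt them to the rule under test. We show that both can be fixed in advance. Take any entangled pure state in finite dimension and any two von Neumann measurements of the sender that prepare different ensembles. Then no-signaling singles out the Born rule among all measurable covariant probability assignments, including contextual ones. Every deviation from the Born rule produces an at least proportional signal. There are exactly two exceptions, both for a pair of qubits. One is the maximally entangled state. The other is a single partially entangled state with one special pair of measurements, which admits a one-parameter family of quintic rules.

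## Introduction

Measurements on an entangled state produce correlations that no local model reproduces [1], yet they carry no message. The absence of messages does not explain the strength of these correlations, because non-signaling boxes can exceed Tsirelson's bound [2,3]. It is therefore natural to keep Hilbert space and state reduction, and to ask how much freedom causality leaves to the probability assignment.

Han and Choi [4] replaced the Born probability $|c|^2$ of a qubit by an arbitrary function. They proved that the Born rule is the only choice for which joint probabilities are independent of the time order of space-like separated measurements. They imposed this "no-causal-order" condition on all two-qubit states, and the preprint version argues that no-signaling would be too weak. In earlier work [5] they had obtained the receiver's Born rule from no-signaling by assuming it for the sender and varying the state.

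Other derivations develop the steering argument of Gisin [6–8]. They obtain the Born rule, or the description of all detectors by positive operators, from no-signaling [9–11], most recently in the general treatment of Cavendish [12]. Aaronson [13] and Bao, Bouland and Jordan [14] constructed signaling protocols for families of modified rules. In these works the state or the sender's measurement is varied, or is chosen to suit the rule. This leaves open which individual signaling experiments suffice to exclude every alternative.

We will answer this question for pure states and von Neumann measurements. One state and two settings of the sender suffice, and apart from two qubit configurations it does not matter which. Nothing is assumed about the sender's probabilities, and the conclusion is stable with linear error. As in the classification of Galley and Masanes [15], we decompose a probability rule into irreducible representations of the unitary group. The new step is to show that a single pair of ensembles detects all the nonlinear components at once.

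## Results

### Causality conditions for a fixed experiment

Alice and Bob share a pure state $\Psi\in\mathbb C^s\otimes\mathbb C^d$ of Schmidt rank $s\ge2$. Thus Alice's space is the support of her reduced state. Her input $x\in\{0,1\}$ selects one of two different orthonormal bases $\{|a\rangle_x\}$, and we write

$$\Psi=\sum_{a=1}^s\sqrt{\lambda_{a|x}}\;|a\rangle_x|\phi_{a|x}\rangle .$$

For each $x$, the unit vectors $\phi_{a|x}$ are linearly independent. The outcome $a$ leaves Bob in the state $\phi_{a|x}$. It occurs with a probability $w_{a|x}$ that is arbitrary and need not equal the Born value $\lambda_{a|x}$.

We assume that the two ensembles $\{w_{a|x},\phi_{a|x}\}$ are different probability distributions on rays. This is automatic if the two bases have no ray in common, or if all $w_{a|x}$ are positive.

Bob may measure in any orthonormal basis $B$, regarded as a set of rays. A *probability rule* assigns to each pure state $\phi$ a probability distribution $p(b|\phi,B)$ on the outcomes $b\in B$, with three properties:

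1. Covariance: $p(Ub|U\phi,UB)=p(b|\phi,B)$ for every unitary $U$.
2. Certainty: $p(b|b,B)=1$.
3. Lebesgue measurability in $\phi$.

The probability of $b$ may depend on the other members of $B$. The rules $|c_b|^r/\sum_{b'}|c_{b'}|^r$, where $c_b=\langle b|\phi\rangle$ and $r>0$, are examples. Hence the noncontextuality needed for Gleason's theorem [16] is not assumed.

For a qubit, properties 1 and 2 describe the rules of Ref. [4]. In terms of the Bloch vectors $\mathbf m$ of $b$ and $\mathbf n$ of $\phi$, they read

$$p=\tfrac12[1+h(\mathbf m\cdot\mathbf n)],\qquad h(-t)=-h(t),\quad h(1)=1,\quad |h|\le1 .$$

The Born rule is $h(t)=t$.

We define the signal $\Delta$ and the deviation $D$ from the Born rule by

$$\Delta=\sup_{B,b}\Big|\sum_a w_{a|0}\,p(b|\phi_{a|0},B)-\sum_a w_{a|1}\,p(b|\phi_{a|1},B)\Big|,$$

$$D=\sup_{B,b,\phi}\big|\,p(b|\phi,B)-|\langle b|\phi\rangle|^2\big| .$$

No-signaling in this experiment means $\Delta=0$. The no-causal-order condition implies it. Indeed, that condition equates Bob's marginal with the one obtained when he measures first, which cannot depend on $x$.

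### Derivation of the Born rule

*Theorem.* There is a finite constant $C$, depending only on the two ensembles, such that every probability rule satisfies

$$D\le C\Delta , \tag{1}$$

except in the following two cases. In both, $d=2$ and all $w_{a|x}=1/2$.

(i) $\Psi$ is maximally entangled. Then every rule has $\Delta=0$.

(ii) Up to local unitaries, $\Psi=\cos\vartheta|00\rangle+\sin\vartheta|11\rangle$ with $\cos2\vartheta=1/\sqrt3$, and Alice measures the Pauli observables $\sigma_1$ and $\sigma_2$. Then a rule has $\Delta=0$ if and only if

$$h(t)=(1-\epsilon)\,t+\epsilon\,\frac{63t^5-70t^3+15t}{8} \tag{2}$$

for some $\epsilon$. Every $\epsilon\in[0,1]$ gives a valid rule.

If the bases have no common ray, and the state and bases are not those of (i) or (ii), then $C$ can be chosen independently of Alice's probabilities.

To prepare the proof, subtract the second ensemble from the first and combine equal rays. This gives a nonempty list of distinct rays $\psi_1,\dots,\psi_N$ with nonzero real coefficients $c_n$. The vectors with $c_n>0$ are linearly independent, and so are those with $c_n<0$.

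Fix a basis $B_0=\{e_1,\dots,e_d\}$ and put $f(\phi)=p(e_1|\phi,B_0)$. By covariance,

$$\Delta=\sup_U|Tf(U)|,\qquad Tf(U):=\sum_n c_nf(U\psi_n). \tag{3}$$

We use the following standard facts [17,18], with all invariant measures normalized.

- The square-integrable functions on rays form the orthogonal sum of inequivalent irreducible representations $\mathcal Y_k$, $k\ge0$. Here $\mathcal Y_k$ consists of the harmonic polynomials of degree $k$ in $\phi$ and degree $k$ in $\bar\phi$.
- $\mathcal Y_0\oplus\mathcal Y_1$ is the space of functions $\langle\phi|E|\phi\rangle$, where $E$ is a matrix.
- The reproducing kernel of $\mathcal Y_k$ is $\dim\mathcal Y_k\cdot Q_k(|\langle\phi|\phi'\rangle|^2)$, where $Q_k(t)=P_k^{(d-2,0)}(2t-1)/P_k^{(d-2,0)}(1)$ is a normalized Jacobi polynomial.
- As $k\to\infty$, $Q_k(t)\to0$ for $0<t<1$. For $d\ge3$ this also holds at $t=0$.

Write $f=\sum_kf_k$ with $f_k\in\mathcal Y_k$. Schur orthogonality gives

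$$\int|Tf(U)|^2dU=\sum_k\gamma_k\|f_k\|_2^2,\qquad \gamma_k=\sum_{n,m}c_nc_mQ_k(|\langle\psi_n|\psi_m\rangle|^2). \tag{4}$$

The number $\gamma_k$ is non-negative. It vanishes exactly when $\sum_nc_nY(\psi_n)=0$ for all $Y\in\mathcal Y_k$. The following three lemmas are proved in the Appendix.

*Lemma 1.* Let $d\ge3$. For any nonempty list of distinct rays and nonzero coefficients with the two independence properties above, $\gamma_k>0$ for all $k\ge2$.

*Lemma 2.* Let $d=2$ and let $k\ge3$ be odd. Then $\gamma_k=0$ if and only if case (i) holds, or case (ii) holds and $k=5$.

*Lemma 3.* Let the $\psi_n$ be distinct rays, with no two orthogonal if $d=2$. There is a constant $L$, depending only on these rays, such that every bounded measurable function $g$ satisfies

$$\sup|g|\le \frac{2N\sup|Tg|}{\max_n|c_n|}+2L\|g\|_2 .$$

*Proof of the Theorem.* Suppose that neither exception holds, and first let $d\ge3$. Each $\gamma_k$ with $k\ge2$ is positive by Lemma 1, and $\gamma_k\to\sum_nc_n^2>0$. Hence $\gamma=\inf_{k\ge2}\gamma_k$ is positive. For $g=f-f_0-f_1$, Eqs. (3) and (4) give

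$$\|g\|_2\le\Delta/\sqrt\gamma,\qquad \|T(f_0+f_1)\|_2\le\Delta .$$

The function $T(f_0+f_1)$ lies in a fixed finite-dimensional space of polynomials in $U$ and $\bar U$, on which all norms are equivalent. Therefore $\sup|Tg|\le C_1\Delta$, with $C_1$ depending only on $d$. Lemma 3 now yields $\sup|g|\le C_2\Delta$.

For $d=2$, the function $f-1/2$ is odd on the Bloch sphere, so only odd $k\ge3$ occur in $g$. If the list contains antipodal points with coefficients $c_n$ and $c_m$, keep only the first and give it the coefficient $c_n-c_m$. This changes neither $Tg$ nor $\gamma_k$ for odd $k$. The new coefficients are not all zero, because $\gamma_3>0$. The preceding argument then applies, with Lemma 2 in place of Lemma 1.

It remains to identify $f_0+f_1$. By covariance, it is invariant under diagonal unitaries and under permutations of $e_2,\dots,e_d$. Hence

$$f_0+f_1=\alpha|\langle e_1|\phi\rangle|^2+\beta\,(1-|\langle e_1|\phi\rangle|^2).$$

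Certainty gives $f(e_1)=1$ and $f(e_2)=0$. Thus $|\alpha-1|$ and $|\beta|$ are at most $\sup|g|$, and $D\le2\sup|g|\le2C_2\Delta$. This proves Eq. (1).

For the last assertion, keep all $2s$ rays in the list and let the $w_{a|x}$ range over their compact domain. Each relevant $\gamma_k$ is continuous and positive there. The convergence $\gamma_k\to\sum_n c_n^2$ is uniform, and the limit is bounded away from zero. So $\gamma$ and $\max|c_n|$ have uniform positive lower bounds, and $C$ is uniform.

In case (i), each ensemble consists of two antipodal points with equal weights. Every odd $h$ averages to zero on it, so $\Delta=0$.

In case (ii), Alice's probabilities are the Born values, so $\gamma_1=0$. By Lemma 2, the only other odd degree with $\gamma_k=0$ is $k=5$. If $\Delta=0$, the argument above applied to $g=f-f_0-f_1-f_5$ gives $g=0$. Then $h$ is a combination of the Legendre polynomials $P_1$ and $P_5$, and $h(1)=1$ gives Eq. (2). Conversely, such a rule has $Tf=0$. It is valid for $\epsilon\in[0,1]$ because $|P_5|\le1$ on $[-1,1]$. Q.E.D.

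The qubit result of Ref. [4] does not assume measurability. We can drop this assumption too, while still using one state and two settings.

*Proposition.* Let $d=2$, let $\Psi$ be entangled but not maximally entangled, and let one of Alice's bases be her Schmidt basis. Then $\Delta=0$ implies the Born rule, without property 3.

The proof is in the Appendix. Since no-causal-order implies $\Delta=0$, the Proposition contains the qubit theorem of Ref. [4]. It also shows that no-signaling alone does determine the probability assignment.

## Discussion

We have determined which experiments with one pure state and two von Neumann settings force the Born rule. Arbitrarily weak entanglement and arbitrarily close settings are enough, at the price of a larger constant in Eq. (1). We have not optimized that constant. The linear dependence on $\Delta$ is optimal: when $w_{a|x}=\lambda_{a|x}$, mixing a rule with the Born rule rescales $D$ and $\Delta$ by the same factor.

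For $d\ge3$ the proof gives two further statements. First, it uses state reduction only through the linear independence of Bob's pure conditional states. Equation (1) therefore holds for any update rule with this property that yields two different ensembles. Second, certainty and the symmetry of $f$ enter only in the identification of $f_0+f_1$. Consider any detector with measurable response $f$ that Bob may precede by an arbitrary unitary. Its response is then uniformly within a constant times $\Delta$ of some $\langle\phi|E|\phi\rangle$.

The two exceptions differ in character. Case (i) was noticed in Ref. [5], where it is used to simulate the Popescu–Rohrlich box. Case (ii) disappears as soon as Alice has any third setting. Its four conditional Bloch vectors are the vertices of one face of a cube, and the vanishing of $\gamma_5$ is a form of the Desboves–Elkies identity for fifth powers. Reznick [19] describes the relation of that identity to the cube and studies dependences among powers of four quadratic forms. Lemma 2 is close to that work, but we prove it directly because the signs of the coefficients matter here.

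Two features of the setting cannot simply be removed. Bob needs infinitely many bases, since finitely many probe only finitely many values of the rule. Also, the theorem does not extend to all generalized measurements of Alice. With these she can prepare two different projective 3-designs from a maximally entangled state [17,20]. Such ensembles agree on all cubic polynomials in $|\phi\rangle\langle\phi|$. They therefore do not detect the rule $t_b+t_b(t_b-\sum_{b'}t_{b'}^2)$, where $t_b=|\langle b|\phi\rangle|^2$. We do not know whether measurability can be dropped beyond the case covered by the Proposition.

## Appendix

### A. Dimension three and higher: proof of Lemma 1

Call $\psi_n$ positive or negative according to the sign of $c_n$. Suppose that $\gamma_k=0$. For $u\perp v$, the function $\langle u|\phi\rangle^k\langle\phi|v\rangle^k$ is harmonic and belongs to $\mathcal Y_k$. Hence

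$$F(u,v):=\sum_nc_n\langle u|\psi_n\rangle^k\langle\psi_n|v\rangle^k=0\quad\text{whenever }u\perp v. \tag{5}$$

**The case $k\ge3$.** We first show that the $\psi_n$ are mutually orthogonal. Fix $\psi_m$. By independence, there is a unit vector $v$ that is not orthogonal to $\psi_m$ but is orthogonal to all other vectors of the same sign. Let $I$ be the set of indices $n$ for which $\psi_n$ is neither orthogonal nor parallel to $v$. We claim that $I$ is empty.

For $n\in I$, write $\psi_n=\alpha_n(\beta_nv+g_n)$, where $g_n\perp v$ and $\alpha_n,\beta_n,g_n$ are nonzero. Define the nullity of a family of vectors as its size minus the dimension of its span. The family $(\psi_n)_{n\in I}$ consists of an independent set and possibly $\psi_m$, so its nullity is at most 1. Projection onto $v^\perp$ lowers the dimension by at most 1. Hence $(g_n)_{n\in I}$ has nullity at most 2.

Divide $I$ into classes $J$ according to the ray of $g_n$, and rescale so that $g_n=g_J$ for $n\in J$. Within a class the $\beta_n$ are distinct.

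Take $u,y\in v^\perp$ with $u\perp y$. Then $F(u,v+\eta y)=0$ for all real $\eta$. For $j=0,1,2$, the coefficient of $\eta^j$ gives

$$\sum_JM_{J,j}\,\langle u|g_J\rangle^k\langle g_J|y\rangle^j=0,\qquad M_{J,j}=\sum_{n\in J}c_n|\alpha_n|^{2k}\bar\beta_n^{\,k-j}. \tag{6}$$

Vectors parallel to $v$ do not contribute because $u\perp v$. Vectors orthogonal to $v$ do not contribute because $j<k$.

For $j=0$, Eq. (6) says that $\sum_JM_{J,0}\,g_J^{\otimes k}=0$. Fix $J$ and extend $g_J$ to a maximal independent subfamily of the $g_{J'}$. One linear form annihilates the other members of this subfamily but not $g_J$. At most two vectors $g_{J'}$ remain, and each is annihilated by a linear form that is nonzero at $g_J$. Since $k\ge3$, some product of $k$ linear forms vanishes at every $g_{J'}$ except $g_J$. Thus $M_{J,0}=0$, so every class has at least two members.

The nullity bound gives $\sum_J(|J|-1)\le2$. There are therefore at most two classes, each with at most three members.

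Now choose a two-dimensional subspace of $v^\perp$ containing the $g_J$, which is possible because $d\ge3$. In orthonormal coordinates, put $u=(\bar z_1,\bar z_2)$, $y=(z_2,-z_1)$ and $g_J=(g_1,g_2)$. Then

$$\langle u|g_J\rangle^k\langle g_J|y\rangle^j=(g_1z_1+g_2z_2)^k(\bar g_1z_2-\bar g_2z_1)^j .$$

The two linear factors are not proportional. Since $j<k$, this binary form has a unique root of multiplicity $k$, and that root determines the ray of $g_J$. The forms belonging to two different classes are thus linearly independent.

Hence $M_{J,j}=0$ for $j=0,1,2$. For each class this is a Vandermonde system in at most three distinct nonzero numbers $\bar\beta_n$. It forces $c_n=0$, a contradiction.

So $I$ is empty. Then $\psi_m$ is parallel to $v$, and all other $\psi_n$ are orthogonal to it. As $m$ was arbitrary, the list is orthonormal. Complete it to a basis, giving the new vectors the coefficient zero. For distinct $l,m,n$, apply Eq. (5) to

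$$(u,v)=(\psi_l+\psi_m,\ \psi_l-\psi_m)\quad\text{and}\quad(\psi_l+\psi_m+\psi_n,\ \psi_l+\psi_m-2\psi_n).$$

We obtain

$$c_l+(-1)^kc_m=0,\qquad c_l+c_m+(-2)^kc_n=0 .$$

For even $k$, the first equation on three indices makes all coefficients zero. For odd $k$, it makes them all equal, and the second equation then makes them zero. This is a contradiction.

**The case $k=2$.** As a polynomial in $(\bar u,v)$, $F$ vanishes on the zero set of the irreducible polynomial $\langle u|v\rangle$. Hence $F(u,v)=\langle u|v\rangle\langle u|R|v\rangle$ for a matrix $R$. This matrix is Hermitian because $F(v,u)=\overline{F(u,v)}$. Equivalently,

$$\sum_nc_n\big(|\psi_n\rangle\langle\psi_n|\big)^{\otimes2}=\Pi(R\otimes\mathbb 1)\Pi , \tag{7}$$

where $\Pi$ projects onto the symmetric subspace.

If $R=0$, the positive and negative terms in Eq. (7) sum to operators with the same nonzero range. Then $\psi_m^{\otimes2}$, for a negative $\psi_m$, is a combination of the $\psi_n^{\otimes2}$ with positive $\psi_n$. By independence, the Schmidt rank of such a combination equals its number of terms. So $\psi_m$ lies on a positive ray, which is impossible.

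Let $R\ne0$. For Hermitian $X$, put $\ell_n(X)=\langle\psi_n|X|\psi_n\rangle$. Taking the trace of Eq. (7) against $X\otimes X$ gives the real quadratic form

$$G(X):=\sum_nc_n\ell_n(X)^2=\tfrac12\big[\operatorname{tr}X\operatorname{tr}(RX)+\operatorname{tr}(RX^2)\big].$$

After multiplying all $c_n$ by a nonzero real number, we may assume that $\|R\|=1$ and that the eigenspaces $V_\pm$ of $R$ for $\pm1$ have dimensions $d_+\ge d_-$. In particular $d_+\ge1$. Let $V_0$, of dimension $d_0$, be the orthogonal complement of $V_+\oplus V_-$.

Let $W_+$ be the space of Hermitian matrices whose only nonzero blocks are $(+,+)$, $(+,0)$ and $(0,+)$. In an eigenbasis of $R$ with eigenvalues $r_j$, each $X\in W_+$ satisfies

$$2G(X)=(\operatorname{tr}X_{++})^2+\operatorname{tr}X_{++}^2+\sum_{i\in+,\ j\in0}(1+r_j)|X_{ij}|^2 .$$

Thus $G$ is positive definite on $W_+$. Likewise it is negative definite on the analogous space $W_-$.

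The functionals $\ell_n$ with $c_n>0$ therefore have no common nonzero null vector in $W_+$. There are at most $d$ of them, so

$$\dim W_+=d_+^2+2d_+d_0\le d=d_++d_-+d_0 .$$

With $d_-\le d_+$ and $d\ge3$, the only solutions are $(d_+,d_-,d_0)=(1,1,1)$ and $(2,2,0)$.

In both cases $\dim W_+=\dim W_-=d$. So there are exactly $d$ positive and $d$ negative vectors, and $G$ has rank $2d$. The $\ell_n$ are then linearly independent, and each vanishes on the radical of $G$.

The radical contains every $X$ supported on the blocks $(+,-)$ and $(-,+)$, because such an $X$ has $\operatorname{tr}X=\operatorname{tr}(RX)=0$ and $RX+XR=0$. Consequently, no $\psi_n$ has nonzero components in both $V_+$ and $V_-$.

On the other hand, $\dim W_+=d$ requires each of the $d$ positive functionals to be nonzero on $W_+$. So every positive $\psi_n$ has a nonzero component in $V_+$. These $d$ independent vectors must then all be orthogonal to $V_-\neq\{0\}$, which is impossible. Q.E.D.

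### B. The qubit: proof of Lemma 2

For each setting, Bob's two conditional Bloch vectors are the ends of a chord through the Bloch vector of his reduced state. That vector lies inside the ball, and different bases give different chords. The four ends are therefore distinct and lie on a circle, along which the two chords alternate.

Choose the polar axis normal to the plane of this circle, and let $\tau\in[0,1)$ be the height of the plane. List the ends in cyclic order, with azimuthal phases $\zeta_0,\dots,\zeta_3$. Allowing zero coefficients, we have

$$c_0,c_2\ge0,\qquad c_1,c_3\le0,\qquad c_0+c_2=1=-(c_1+c_3).$$

Put $S_m=\sum_nc_n\zeta_n^m$, so that $S_0=0$ and $S_{-m}=\bar S_m$. Let $q_j$ be the monic multiple of the $(k-j)$th derivative of the Legendre polynomial $P_k$. In the usual basis of spherical harmonics, $\gamma_k=0$ is equivalent to

$$q_j(\tau)\,S_{k-j}=0,\qquad j=0,\dots,k. \tag{8}$$

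With $A=2k-1$, the explicit formula for $P_k$ gives

$$q_j(\tau)=\sum_{0\le l\le j/2}\frac{(-1)^l\,j!}{2^l\,l!\,(j-2l)!}\;\frac{\tau^{j-2l}}{A(A-2)\cdots(A-2l+2)} ,$$

where the product in the denominator is empty for $l=0$. In particular, $q_0=1$, $q_1=\tau$, $q_2=\tau^2-1/A$ and $q_3=\tau(\tau^2-3/A)$.

**Great circles.** If $\tau=0$, then $q_j(0)\neq0$ for even $j$, and Eq. (8) gives $S_{\pm1}=S_{\pm3}=0$. This is a Vandermonde system in the $\zeta_n^2$. It forces $c_n=0$ if the antipode of the $n$th end is absent from the list, and it forces antipodal ends to have equal coefficients.

Each chord has an end with nonzero coefficient. By the sign conditions, the antipode of that end belongs to the same chord. Both chords are therefore diameters with weights $1/2$, which is case (i). Conversely, case (i) annihilates all odd functions.

**Other circles.** Let $\tau>0$, and let $E_1,\dots,E_4$ be the elementary symmetric functions of the $\zeta_n$. For all integers $m$,

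$$S_{m+4}-E_1S_{m+3}+E_2S_{m+2}-E_3S_{m+1}+E_4S_m=0. \tag{9}$$

Since $|\zeta_n|=1$, we also have $|E_4|=1$, $E_3=E_4\bar E_1$ and $E_2=E_4\bar E_2$. No four consecutive $S_m$ vanish, again by Vandermonde's determinant. Equation (8) gives $S_k=S_{k-1}=0$. Hence exactly one of $q_2(\tau)$ and $q_3(\tau)$ vanishes, that is, $A\tau^2=1$ or $A\tau^2=3$.

Suppose first that $k=3$. Then $S_3=S_2=S_0=0$, so $S_1\ne0$. Rotate the azimuth to make $S_1$ purely imaginary. Equation (9) with $m=-1$ and $m=-2$ gives $E_2=E_4$ and $E_1=E_3$. Hence $E_2=E_4=1$ and $E_1$ is real.

The $\zeta_n$ then solve $(\zeta+\zeta^{-1})^2-E_1(\zeta+\zeta^{-1})-1=0$. In cyclic order they are $e^{i\alpha},e^{i\beta},e^{-i\beta},e^{-i\alpha}$, with $0<\alpha<\pi/2<\beta<\pi$. Label them $0,1,2,3$, reversing the sign of all coefficients if necessary. Then

$$\operatorname{Im}S_2=(c_0-c_3)\sin2\alpha+(c_1-c_2)\sin2\beta>0,$$

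which contradicts $S_2=0$.

Now let $k\ge5$, so that $A\ge9$. Substitution gives the following values, none of which is zero.

| | $A^2(A-2)\,q_4$ | $A^2(A-2)\,q_5/\tau$ |
|---|---|---|
| $A\tau^2=1$ | $10-2A$ | $6A+18$ |
| $A\tau^2=3$ | $18-6A$ | $42-6A$ |

Thus exactly one of $S_k,\dots,S_{k-5}$ is nonzero. It is $S_{k-2}$ in the first case and $S_{k-3}$ in the second. Equation (9) with $m=k-4$ and $m=k-5$, together with $|E_1|=|E_3|$, gives $E_1=E_2=E_3=0$.

The four ends therefore form a square, and $S_m$ is nonzero for exactly one residue class of $m$ modulo 4. Since $S_2=2\zeta_0^2\ne0$, this is the class of 2. As $k$ is odd, we must have $A\tau^2=3$ and $k\equiv1\pmod4$. Moreover, $S_1=0$ makes all weights equal to $1/2$.

If $k\ge9$, then $S_{k-7}\neq0$. But at $A\tau^2=3$,

$$\frac{q_7}{\tau}=\frac{48(A-9)(A+3)}{A^3(A-2)(A-4)}\ne0,$$

contrary to Eq. (8). Hence $k=5$ and $\tau=1/\sqrt3$.

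The chords cross at the center of the square, so Bob's reduced Bloch vector has length $1/\sqrt3$. Up to a rotation, the ends are $(\pm\sqrt{2/3},0,1/\sqrt3)$ and $(0,\pm\sqrt{2/3},1/\sqrt3)$. This is case (ii). Conversely, in that configuration only $S_2$ is nonzero among $S_0,\dots,S_5$, and $q_3(1/\sqrt3)=0$ for $k=5$. So Eq. (8) holds. Q.E.D.

### C. From mean-square to uniform bounds: proof of Lemma 3

Relabel so that $|c_1|$ is largest, and put $\eta=\sup|Tg|/|c_1|$. For every $U$,

$$|g(U\psi_1)|\le\eta+\sum_{n\ge2}|g(U\psi_n)| .$$

Fix a ray $\xi$. Choose $U$ uniformly among the unitaries that take $\psi_1$ to $\xi$. For each $n\ge2$, choose $U_n$ uniformly among those that take $\psi_1$ to $U\psi_n$. Applying the inequality twice gives

$$|g(\xi)|\le N\eta+\sum_{n,m\ge2}|g(z_{nm})|,\qquad z_{nm}=U_n\psi_m . \tag{10}$$

The distribution of $z_{nm}$ is invariant under the stabilizer of $\xi$. Put $\cos\theta_n=|\langle\psi_1|\psi_n\rangle|$, with $0<\theta_n\le\pi/2$. Then $|\langle\xi|z_{nm}\rangle|^2$ is distributed as

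$$|\cos\theta_n\cos\theta_m+\omega\sin\theta_n\sin\theta_m|^2,$$

where $\omega$ is one coordinate of a uniformly random unit vector in $\mathbb C^{d-1}$.

This distribution is absolutely continuous. For $d\ge3$, the variable $\omega$ has a density on the unit disc. For $d=2$, it is a uniform phase and both $\theta_n$ and $\theta_m$ are less than $\pi/2$. The sum of the distributions of the $z_{nm}$ therefore has an integrable density $K(|\langle\xi|z\rangle|^2)$, where $K$ does not depend on $\xi$.

Choose $L$ so that $\int\max(K-L,0)\,dz\le1/2$. Taking expectations in Eq. (10) gives

$$|g(\xi)|\le N\eta+L\|g\|_2+\tfrac12\sup|g| .$$

Taking the supremum over $\xi$ proves the inequality. There are finitely many choices of the first ray, so one value of $L$ serves for all coefficients. Q.E.D.

### D. Derivation without measurability: proof of the Proposition

The Schmidt basis prepares the Bloch vectors $\pm\mathbf z$, and the other basis prepares $\mathbf n_1$ and $\mathbf n_2$. Since $\Psi$ is not maximally entangled, the second chord is not a diameter. So $\mathbf z,\mathbf n_1,\mathbf n_2$ are pairwise non-parallel, and they lie in one plane through the origin.

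Label them so that $\mathbf n_1$ has weight $w\ge1/2$. As $h$ is odd, $\Delta=0$ gives

$$w\,h(\mathbf m\cdot\mathbf n_1)+(1-w)\,h(\mathbf m\cdot\mathbf n_2)=\kappa\,h(\mathbf m\cdot\mathbf z) \tag{11}$$

for a constant $\kappa$. By projection, this holds for all $\mathbf m$ in the closed unit disc of the plane.

We use the standard difference method for functional equations of this type [21]. In the plane, choose $\mathbf u\perp\mathbf n_2$ and $\mathbf v\perp\mathbf z$ with $\mathbf u\cdot\mathbf n_1=\mathbf v\cdot\mathbf n_1=1$. For $|t|<1$, take the mixed difference of Eq. (11) at $\mathbf m=t\mathbf n_1$, with small steps $\alpha\mathbf u$ and $\beta\mathbf v$. Only the first term survives, and

$$h(t+\alpha+\beta)-h(t+\alpha)-h(t+\beta)+h(t)=0 .$$

Thus $\alpha\mapsto h(t+\alpha)-h(t)$ is additive and bounded near zero, and hence linear there. So $h$ is locally affine on $(-1,1)$. Being odd, it is linear on that interval.

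Finally, put $\mathbf m=t\mathbf n_1$ in Eq. (11) with $|t|\le1$. The second term and the right-hand side are linear in $t$ on the closed interval, because $|\mathbf n_1\cdot\mathbf n_2|<1$ and $|\mathbf n_1\cdot\mathbf z|<1$. Therefore $h$ is linear on $[-1,1]$, and $h(1)=1$ gives $h(t)=t$. Q.E.D.
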